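# A short proof of the vanishing estimate for fully bubbling solutions of the singular SU(n+1) Toda system

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Zhang proved that if solutions of the $SU(n+1)$ Toda system bubble fully at a singular source, and $\gamma_{n+1-i}=0$, then $\nabla(\log h_i+\psi_i)(0)=O(\varepsilon)$, where $\varepsilon$ is the scale of the bubble. We derive this from one higher-order Pohozaev identity. The proof uses no classification of entire solutions, no linearized system and no approximation by entire solutions. It also weakens the hypothesis $\gamma_j\ge0$ to $\gamma_j>-\frac12$.

## 1. Introduction

Let $B_r\subset\mathbb C$ be the disc of radius $r$ about $0$. Let $A=(a_{jl})$ be the $n\times n$ Cartan matrix: $a_{jj}=2$, $a_{j,j\pm1}=-1$, and all other entries vanish. Fix $\gamma_1,\dots,\gamma_n$ and put $\mu_j=1+\gamma_j$. We consider a sequence of solutions of
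$$
\Delta u_j+\sum_{l=1}^n a_{jl}h_le^{u_l}=4\pi\gamma_j\delta_0\quad\text{in }B_1,\qquad j=1,\dots,n,
$$
whose regular parts $\tilde u_j=u_j-2\gamma_j\log|z|$ are continuous on $\overline{B_1}$. The index $k$ of the sequence is suppressed, and constants are independent of $k$ unless we say otherwise. We assume the following.

- **(H1)** The $h_j$ are smooth, $1/C\le h_j\le C$, $|\nabla^2h_j|\le C$, and $h_j(0)\to1$.
- **(H2)** We have $\int_{B_1}h_je^{u_j}\le C$ and $\operatorname{osc}_{\partial B_1}u_j\le C$. The origin is the only blow-up point: $u_j\le C_\delta$ on $B_1\setminus B_\delta$ for each $\delta>0$.
- **(H3)** There are scales $\varepsilon=\varepsilon_k\to0$ such that the functions $v_j(y)=\tilde u_j(\varepsilon y)+2\mu_j\log\varepsilon$ satisfy $v_j\le C$ and converge locally uniformly on $\mathbb C$ to real-valued functions $V_j$.

A fully bubbling sequence in the sense of [Z, LWZ2] satisfies (H3), with $-2\log\varepsilon=\max_j\max\tilde u_j/\mu_j$. Section 5 explains why the upper bound in (H2) must be understood up to the boundary.

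Let $\psi_j$ be the harmonic function with $\psi_j(0)=0$ for which $u_j-\psi_j$ is constant on $\partial B_1$.

**Theorem.** *Assume (H1)–(H3) and $\gamma_j>-\frac12$ for all $j$. If $\gamma_{n+1-i}=0$, then*
$$
|\nabla(\log h_i+\psi_i)(0)|=O(\varepsilon).
$$

### Previous results

For $\gamma_j\ge0$ this is the main theorem of Zhang [Z, Theorem 1.1]. Without a singular source, estimates of this kind are due to Chen and Lin [CL] for $n=1$, to Lin, Wei and Zhao [LWZh] for $n=2$, and to Lin, Wei and Zhang [LWZ3] for all $n$.

The only previous proof of the singular case that I know is Zhang's. It rests on:

1. the classification and nondegeneracy theorems of Lin, Wei and Ye [LWY];
2. the $O(\varepsilon)$ approximation of bubbling solutions by entire solutions [LWZ2], which in turn uses a rough decay estimate from [LWZ1];
3. determinant expansions of the entire solutions, which produce special solutions of the linearized system to serve as test functions.

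### What is new

Of these ingredients we keep only the rough decay estimate and the values of the bubble's masses. Both are reproved in Section 4, so no result on Toda systems is assumed.

The argument itself is in Sections 2 and 3. We form one scalar function $W$ that is almost holomorphic, and compare its first two Fourier coefficients on a small circle and on a circle of fixed size. Across the bubble, the exponents that enter $W$ reverse their order. For a suitable value of a parameter, the coefficient of $z$ vanishes identically in the first order. In the reversed order it is a nonzero multiple of $\partial_z(\log h_i+\psi_i)(0)$.

For constant $h_j$, the function $W$ generates the classical conserved quantities of the Toda system [BFO, N1]. These were used in [LWY] to classify entire solutions, and by Nie [N2] to determine blow-up masses. The new steps here are the use of the next Taylor coefficient (Lemma 2) and a smoothing device that handles variable $h_j$ with only $C^2$ bounds.

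### Notation

Write $z=e^{t+\sqrt{-1}\,\theta}$ and
$$
D=z\partial_z=\tfrac12(\partial_t-\sqrt{-1}\,\partial_\theta),\qquad \bar D=\bar z\partial_{\bar z}.
$$
We write $f=O_r(g)$ if $f$ and its $(t,\theta)$-derivatives of order at most $r$ are $O(g)$. The symbol $o_r(g)$ is defined likewise. For discs $Q'\Subset Q$ in the $(t,\theta)$-plane, the Cauchy–Pompeiu formula gives
$$
\|f\|_{C^r(Q')}\le C\big(\|f\|_{C^0(Q)}+\|\bar Df\|_{C^r(Q)}\big).\tag{1}
$$
Define the increasing exponents $\beta$ and their reversal $\beta^*$ by
$$
\beta_0=0,\qquad \beta_j=\mu_1+\dots+\mu_j,\qquad \beta_j^*=\beta_{n-j}\qquad(0\le j\le n).
$$
Quantities indexed by $1,\dots,n$ are set equal to zero at the indices $0$ and $n+1$.

## 2. The identity

Given smooth functions $\alpha_0,\dots,\alpha_n$ and a real number $s$, put
$$
L_j=D+s-\alpha_j,\qquad W=L_nL_{n-1}\cdots L_0\,1 .
$$
In such products, functions act by multiplication.

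**Lemma 1.** *Suppose that $q_1,\dots,q_n>0$ satisfy $D\log q_j=\alpha_j-\alpha_{j-1}$. Put $E_j=\bar D\alpha_j+q_j-q_{j+1}$ for $0\le j\le n$. Then*
$$
\bar DW=-\sum_{j=0}^nL_n\cdots L_{j+1}\,E_j\,L_{j-1}\cdots L_0\,1 .
$$

*Proof.* By the Leibniz rule, the formula holds with $\bar D\alpha_j=E_j-q_j+q_{j+1}$ in place of $E_j$. The two terms containing a given $q_j$ add up to
$$
L_n\cdots L_{j+1}\,(q_jL_{j-1}-L_jq_j)\,L_{j-2}\cdots L_0\,1 .
$$
The hypothesis on $q_j$ says exactly that $L_jq_j=q_jL_{j-1}$. ∎

Suppose that $\alpha_j=\kappa_j+b_jz+o_n(|z|)$ as $z\to0$, with constants $\kappa_j,b_j$. Since $D1=0$ and $Dz=z$, we get $W=W_0+W_1z+o(|z|)$, where
$$
W_0(s;\kappa)=\prod_{j=0}^n(s-\kappa_j),\qquad
W_1(s;\kappa,b)=-\sum_{j=0}^nb_j\prod_{l<j}(s-\kappa_l)\prod_{l>j}(s+1-\kappa_l).\tag{2}
$$

**Lemma 2.** *Let $\gamma_{n+1-i}=0$ and $s=\beta_{n-i}$. There is a constant $c\ne0$ such that, for every $b\in\mathbb C^{n+1}$,*
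$$
W_1(s;\beta,b)=0,\qquad W_1(s;\beta^*,b)=c\,(b_i-b_{i-1}).
$$

*Proof.* We have $\beta_{n-i}=s$ and $\beta_{n-i+1}=s+1$. For $\kappa=\beta$, the first product in $W_1$ therefore vanishes when $j>n-i$, and the second vanishes when $j\le n-i$.

We also have $\beta^*_i=s$ and $\beta^*_{i-1}=s+1$. For $\kappa=\beta^*$, only the terms $j=i$ and $j=i-1$ survive. They equal $cb_i$ and $-cb_{i-1}$, where
$$
c=\prod_{l<i-1}(s-\beta_l^*)\prod_{l>i}(s+1-\beta_l^*).
$$
This is nonzero because the $\beta_l^*$ are distinct. ∎

## 3. Proof of the theorem

It suffices to show that every subsequence has a further subsequence along which the estimate holds. We therefore pass to subsequences freely.

Put $\rho_j=\frac14h_je^{u_j}$. With $dw$ denoting area measure, let
$$
P[f](z)=\frac2\pi\int_{B_1}\log\frac{|w|\,|1-z\bar w|}{|z-w|}\,f(w)\,dw .
$$
This is the Green potential of $4f$, normalized to vanish at $0$. It satisfies
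$$
DP[f]=-\frac1\pi\int_{B_1}\Big(\frac z{z-w}+\frac{z\bar w}{1-z\bar w}\Big)f(w)\,dw,\qquad \bar DDP[f]=-|z|^2f.\tag{3}
$$
Since $|1-z\bar w|\ge|z-w|$, we have $|\nabla P[f](z)|\le C\int|f(w)|\,|z-w|^{-1}dw$. Green's formula reads
$$
\tilde u_j=\tilde u_j(0)+\psi_j+\sum_la_{jl}P[\rho_l].\tag{4}
$$

The rescaled densities $\varepsilon^2\rho_j(\varepsilon y)$ converge to $\varrho_j(y)=\frac14|y|^{2\gamma_j}e^{V_j(y)}$. Let $m_j=\frac1\pi\int_{\mathbb C}\varrho_j$, which is finite by Fatou's lemma. Fix $\lambda$ with $1<\lambda<2\min_j\mu_j\le2$, and put
$$
\omega(z)=\min(|z|/\varepsilon,\ \varepsilon/|z|)^\lambda .
$$
The following two facts are proved in Section 4.

**Lemma 3.**

(a) *$\beta_j-m_j+m_{j+1}=\beta_j^*$ for $0\le j\le n$.*

(b) *$|z|^2\rho_j\le C\omega$ in $B_1$ for $1\le j\le n$.*

By (b), $(\varepsilon^2+|w|^2)\rho_j(w)\le CG(w/\varepsilon)$, where $G(y)=\min(|y|^{\lambda-2},|y|^{-\lambda})$. Since $\lambda>1$, the function $G$ lies in $L^p(\mathbb C)$ for all $p$ near $2$. Hence $G*|y|^{-1}$ is bounded, by Hölder's inequality. Rescaling gives
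$$
\int_{B_1}\frac{(\varepsilon^2+|w|^2)\,\rho_j(w)}{|z-w|}\,dw\le C\varepsilon\qquad\text{for all }z.\tag{5}
$$
This bound controls all the $O(\varepsilon)$ errors below.

### Step 1. Smoothing

The function $W$ involves $n$ derivatives, whereas the $h_j$ are bounded only in $C^2$. We therefore replace $\log h_j$ by its affine part and iterate (4) $n$ times.

Let $\ell_j$ be the first-order Taylor polynomial of $\log(h_j/4)$ at $0$. By (H1), $\log(h_j/4)=\ell_j+O(|z|^2)$. Put
$$
H_j=\tilde u_j(0)+\psi_j+\ell_j .
$$
This function is harmonic, and its derivatives of each positive order are bounded on $B_{1/2}$. Our goal is to prove $\partial_zH_i(0)=O(\varepsilon)$.

For densities $\sigma=(\sigma_1,\dots,\sigma_n)$, define
$$
\Phi_j(\sigma)=|z|^{2\gamma_j}\exp\Big(H_j+\sum_la_{jl}P[\sigma_l]\Big).
$$
Consider the following conditions on $B_1\setminus\{0\}$, for all $j$:
$$
\text{(A)}\quad|\sigma_j-\rho_j|\le C(\varepsilon^2+|z|^2)\rho_j,\qquad\qquad
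\text{(B}_r\text{)}\quad|z|^2\sigma_j=O_r(\omega).
$$
Fix $\chi\in C_c^\infty(B_{1/8})$ with $0\le\chi\le1$ and $\chi=1$ near $0$.

*If $\sigma$ satisfies (A), then so do $\Phi(\sigma)$ and $\chi\Phi(\sigma)$.* Indeed, (5) gives $|\nabla P[\sigma_l-\rho_l]|\le C\varepsilon$, so $|P[\sigma_l-\rho_l]|\le C\varepsilon|z|$. By (4),
$$
\Phi_j(\sigma)=\rho_j\,e^{O(|z|^2+\varepsilon|z|)} .
$$
Moreover $\chi=1+O(|z|^2)$.

*If $\sigma$ also satisfies (B$_r$), then $DP[\sigma_l]=O_r(1)$ on $B_{1/2}$, and $\chi\Phi(\sigma)$ satisfies (B$_{r+1}$).* First, $DP[\sigma_l]$ is bounded. To see this, use $|w|^2\sigma_l\le C$ in (3) on the set $|w-z|<|z|/2$, and use $\int\sigma_l\le C$ elsewhere. Then (1) and (3) give $DP[\sigma_l]=O_r(1)$ on $B_{1/2}$. Since $P[\sigma_l]$ is real, the $(t,\theta)$-gradient of $\log(|z|^2\Phi_j(\sigma))$ is $O_r(1)$ there. Together with $|z|^2\Phi_j(\sigma)\le C\omega$, this gives (B$_{r+1}$).

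Now $\rho$ satisfies (A) and (B$_0$). Applying the map $\sigma\mapsto\chi\Phi(\sigma)$ to it $n$ times, we obtain densities $\sigma$ that satisfy (A) and (B$_n$). They are supported in $B_{1/8}$ and smooth away from $0$. We fix this $\sigma$.

### Step 2. Integrating the identity

On $B_{1/2}\setminus\{0\}$, set
$$
P_j=P[\sigma_j],\qquad q_j=|z|^2\Phi_j(\sigma),\qquad
\alpha_j=\beta_j+D\big(H_1+\dots+H_j+P_j-P_{j+1}\big).
$$
Then $\alpha_j=O_n(1)$, and
$$
D\log q_j=\mu_j+D(H_j+2P_j-P_{j-1}-P_{j+1})=\alpha_j-\alpha_{j-1}.
$$
So Lemma 1 applies. By (3),
$$
E_j=|z|^2\big(\Phi_j(\sigma)-\sigma_j\big)-|z|^2\big(\Phi_{j+1}(\sigma)-\sigma_{j+1}\big).
$$
Both $\sigma$ and $\Phi(\sigma)$ satisfy (A), and area measure is $|z|^2dt\,d\theta$. Hence (5) at the point $0$ gives
$$
\iint|z|^{-1}|E_j|\,dt\,d\theta\le C\varepsilon .\tag{6}
$$

Fix $s$. For $\nu=0,1$, let
$$
I_\nu(t)=\frac1{2\pi}\int_0^{2\pi}z^{-\nu}W\,d\theta .
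$$
Let $\tau(t)$ be a smooth cutoff that rises from $0$ to $1$ on $[-T-1,-T]$ and falls back to $0$ within $(-\log4,-\log2)$. Choose it with $C^n$ norm independent of $T$.

Multiply the identity of Lemma 1 by $z^{-\nu}\tau(t)$ and integrate with respect to $dt\,d\theta$. Integrate by parts, moving $\bar D$ on the left and $L_n\cdots L_{j+1}$ on the right onto $z^{-\nu}\tau$. The left side becomes $-\pi\int\tau'I_\nu\,dt$. On the right, the factor multiplying $E_j$ is $O(|z|^{-1})$, because all $\alpha_l$ are $O_n(1)$. By (6),
$$
\int\tau'(t)I_\nu(t)\,dt=O(\varepsilon)\qquad\text{uniformly in }T.\tag{7}
$$

### Step 3. The two ends

*Near the origin.* In this paragraph $k$ is fixed. Since $\sigma_j=O(|z|^{\lambda-2})$ lies in $L^p$ for some $p>2$, the function $P_j$ is $C^1$. Thus $\alpha_j=\beta_j+b_j'z+o(|z|)$ for some constants $b'_j$. As $\bar D\alpha_j=O_n(|z|^\lambda)$, estimate (1) improves the remainder to $o_n(|z|)$. By (2),
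$$
I_0(t)\to W_0(s;\beta),\qquad I_1(t)\to W_1(s;\beta,b')\qquad\text{as }t\to-\infty .
$$

*On the annulus $\frac14\le|z|\le\frac12$.* For $|w|\le\frac18$, the kernel in parentheses in (3) is $1+O_n(|w|)$. By (A) and (5), $\int|w|\sigma_j\le C\varepsilon$. Therefore
$$
\alpha_j=\kappa_j+D(H_1+\dots+H_j)+O_n(\varepsilon),\qquad
\kappa_j:=\beta_j-\frac1\pi\int(\sigma_j-\sigma_{j+1}).
$$
By (A), Lemma 3(b) and dominated convergence in the variable $y=z/\varepsilon$, we have $\frac1\pi\int\sigma_j\to m_j$. So $\kappa\to\beta^*$, by Lemma 3(a).

Dropping the terms $O_n(\varepsilon)$ changes $W$ by $O(\varepsilon)$. What remains of $\alpha_j$ is holomorphic in $B_1$ and equals $\kappa_j+b_jz+O(z^2)$, where
$$
b_j=\partial_z(H_1+\dots+H_j)(0)=O(1).
$$
By (2) and Cauchy's formula, on this annulus
$$
I_0=W_0(s;\kappa)+O(\varepsilon),\qquad I_1=W_1(s;\kappa,b)+O(\varepsilon).
$$

### Step 4. Conclusion

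Letting $T\to\infty$ in (7), we obtain, for each fixed $s$,
$$
W_0(s;\kappa)=W_0(s;\beta)+O(\varepsilon),\qquad
W_1(s;\kappa,b)=W_1(s;\beta,b')+O(\varepsilon).
$$
Take $s=\beta_j^*$ in the first relation. It becomes $\prod_l(\beta_j^*-\kappa_l)=O(\varepsilon)$. The factors with $l\ne j$ have nonzero limits, so $\kappa_j=\beta_j^*+O(\varepsilon)$.

We may therefore replace $\kappa$ by $\beta^*$ in the second relation. With $s=\beta_{n-i}$, Lemma 2 turns that relation into $c\,(b_i-b_{i-1})=O(\varepsilon)$. Since
$$
b_i-b_{i-1}=\partial_zH_i(0)=\partial_z(\log h_i+\psi_i)(0),
$$
the theorem follows. ∎

## 4. Proof of Lemma 3

Part (a) is the mass formula of [LWY, Theorem 1.3(i)], and our proof uses their idea of applying Liouville's theorem to the conserved quantities. Part (b) is the rough decay estimate of [LWZ1, Section 4]. Neither proof uses anything in Section 3 after the statement of the lemma.

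We use the standard mean value inequality [MS, Lemma 4.3.2]: *if $q\ge0$ is $C^2$ on a disc of radius $1$, $\Delta q\ge-aq^2$ and $\int q<\pi/(8a)$, then the value of $q$ at the centre is at most $\frac8\pi\int q$.*

**Proof of (a).** Let $U=A^{-1}V$. Differentiate (4), rescale, and let $k\to\infty$. For fixed $y$, the region $|w|>R\varepsilon$ contributes $O(1/R)$ uniformly in $k$. We obtain
$$
DU_j(y)=-\frac1\pi\int_{\mathbb C}\frac y{y-y'}\,\varrho_j(y')\,dy',\tag{8}
$$
where $D$, $t$ and $\theta$ now refer to $y$. The functions
$$
q_j=|y|^2\varrho_j,\qquad\alpha_j=\beta_j+D(U_j-U_{j+1})
$$
satisfy
$$
D\log q_j=\alpha_j-\alpha_{j-1},\qquad\bar D\alpha_j=q_{j+1}-q_j.\tag{9}
$$
By Lemma 1, the corresponding $W$ is holomorphic on $\mathbb C\setminus\{0\}$.

In the variables $(t,\theta)$, the function $q_j$ is integrable and $\Delta q_j\ge q_j\Delta\log q_j\ge-8q_j^2$. By the mean value inequality, $q_j\to0$ as $t\to\pm\infty$. Hence the disc $|y'-y|<|y|/2$ contributes $o(1)$ to (8) at both ends. Outside that disc the kernel is bounded by $2$, so dominated convergence gives
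$$
\alpha_j\to\beta_j\quad(t\to-\infty),\qquad
\alpha_j\to\kappa_j^\infty:=\beta_j-m_j+m_{j+1}\quad(t\to+\infty).
$$
By (9), (1) and induction on the order, all derivatives of $q_j$ and $\alpha_j$ tend to $0$ at both ends.

Thus $W$ tends to $\prod_j(s-\beta_j)$ at $0$ and to $\prod_j(s-\kappa_j^\infty)$ at $\infty$. By Liouville's theorem these limits agree for every $s$. So $\kappa^\infty$ is a permutation of $\beta$.

Finally, $\partial_t\log q_j\to2(\kappa_j^\infty-\kappa_{j-1}^\infty)$ as $t\to+\infty$, while $q_j\to0$. Hence $\kappa^\infty$ is nonincreasing, and so $\kappa^\infty=\beta^*$. ∎

**Proof of (b).** Taking consecutive differences in (a), and separately summing squares in (a), we find
$$
(Am)_j=\mu_j+\mu_{n+1-j},\qquad m\cdot Am=2\mu\cdot m.\tag{10}
$$

*No mass concentrates at $0$ outside the bubble.* We may assume that each $\rho_j$ converges weakly as a measure. Let $\pi M_j$ be the atom of the limit at $0$, so that $M_j\ge m_j$.

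We derive the usual Pohozaev identity by symmetrization (compare [OS]). Let $X$ be the vector field $X(z)=\chi(z/\delta)\,z$, with a cutoff $\chi$ as in Step 1. Insert (4) into $\sum_j\int\operatorname{div}(\rho_jX)=0$ and use the symmetry of $A$. This gives
$$
\sum_j\int\big(\operatorname{div}X+2\gamma_j\chi(z/\delta)\big)\rho_j
=\frac1\pi\sum_{j,l}a_{jl}\iint\frac{(X(z)-X(w))\cdot(z-w)}{|z-w|^2}\,\rho_j(z)\rho_l(w)+O(\delta).
$$
The kernel is bounded independently of $\delta$, equals $1$ near $(0,0)$, and is $O(\sqrt\delta)$ outside $B_{\sqrt\delta}\times B_{\sqrt\delta}$. Letting $k\to\infty$ and then $\delta\to0$ gives $2\mu\cdot M=M\cdot AM$.

By (10), the vector $d=M-m$ satisfies
$$
d\cdot Ad+2\sum_j\mu_{n+1-j}\,d_j=0 .
$$
Since $A$ is positive definite and $d_j\ge0$, we get $d=0$. Consequently, given $\eta>0$, there are $R\ge1$ and $\delta\le\frac12$ such that, for large $k$ and all $l$,
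$$
\Big|\frac1\pi\int_{B_{R\varepsilon}}\rho_l-m_l\Big|\le\eta,\qquad
\int_{B_\delta\setminus B_{R\varepsilon}}\rho_l\le\eta .
$$

*The pointwise bound.* Write $z=\varepsilon y$. By (H3), $|z|^2\rho_j\le C|y|^{2\mu_j}$ throughout $B_1$. This proves (b) for $|y|\le2R$.

For $|y|\ge2R$ we estimate $P[\rho_l](z)$, allowing the $O(1)$ terms to depend on $\eta$. The region $|w|\ge\delta$ contributes $O(1)$, by (H2). On $|w|<\delta$, the factor $|1-z\bar w|$ also contributes $O(1)$. With $w=\varepsilon y'$, the remaining kernel is $\frac2\pi\log(|y'|/|y-y'|)$. Put $N=\max_j\mu_j$ and split the set $|y'|<\delta/\varepsilon$ into three parts.

- The disc $|y'|\le R$ contributes $(-2m_l+O(\eta))\log|y|+O(1)$.
- The part with $|y'-y|\le|y|^{-N}$ contributes $O(1)$, because the rescaled density there is at most $C|y|^{2\gamma_l}$.
- On the rest, the kernel is $O(\log|y|)$ and the mass is at most $\eta$.

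Hence $P[\rho_l](z)=(-2m_l+O(\eta))\log|y|+O(1)$. By (4) and (10),
$$
|z|^2\rho_j\le C_\eta|y|^{2\mu_j-2(Am)_j+C\eta}=C_\eta|y|^{-2\mu_{n+1-j}+C\eta}.
$$
For small $\eta$ the exponent is less than $-\lambda$. ∎

## 5. Two remarks on the statement

This section is not needed for the proof.

**Blow-up at the boundary.** In [Z] the upper bound in (H2) is written for $K\subset\subset B_1\setminus\{0\}$. The result of [LWZ2] on which [Z] relies also requires that $0$ be the only blow-up point. We have taken this to exclude blow-up at $\partial B_1$.

Suppose the bound is assumed only on compact subsets of the open punctured disc. Then (4) bounds the oscillation on $\partial B_r$ for each $r<1$. Our theorem therefore applies on $B_r$, with $\psi_j$ defined from $\partial B_r$. For $r=1$, however, the conclusion would be false, as the following example shows.

Take $n=2$, $\gamma=(\frac12,0)$ and $h_j=1$. For $\frac12\le p<1$, put $d=1-p^2$ and
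$$
\varphi=\frac{p-z}{1-pz},\qquad a=-\frac{2(1+d^2)}{p(1-d^2)},\qquad g=a\varphi+d\Big(a-\frac2p\Big)z .
$$
Then $g$ is bounded on $B_1$ uniformly in $p$, with $g'(0)=-2d/p$ and $g'(p)=2/(pd)$. These two values make the residues of $z^{-2}\varphi^{-2}e^g$ at $0$ and $p$ vanish, so this function has a meromorphic primitive $F$. Define $J$ and $K$ by integrating $J'=z^{-5/2}\varphi$ and $K'=FJ'$ term by term at $0$. Set
$$
S_1=1+\varepsilon^2|F|^2+\varepsilon^5|FJ-K|^2,\qquad S_2=1+\varepsilon^3|J|^2+\varepsilon^5|K|^2,
$$
$$
e^{u_1}=4\varepsilon^2|F'|^2S_2/S_1^2,\qquad e^{u_2}=4\varepsilon^3|J'|^2S_1/S_2^2 .
$$
These functions are single-valued, and $u_1,u_2$ are smooth at $p$. The formula $\Delta\log|f|^2=4|f\wedge f'|^2/|f|^4$ for holomorphic vectors $f$ gives $\Delta\log S_j=e^{u_j}$ away from $0$ and $p$. So $u$ solves the system.

Fix $p$ and let $\varepsilon\to0$. The solution bubbles fully at $0$ at scale $\varepsilon$, and the integrals of $e^{u_1}$ and $e^{u_2}$ tend to $14\pi$ and $10\pi$. The only other blow-up is that of $u_1$ at $p$. There $\tilde u_1/\mu_1\le\frac43\log\frac1\varepsilon+O(1)$, which is below its value $2\log\frac1\varepsilon+O(1)$ at $0$. On $\partial B_1$,
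$$
u_1=\log(4\varepsilon^2)+2\operatorname{Re}g+o(1),\qquad u_2=\log(4\varepsilon^3)+o(1),
$$
so $|\nabla\psi_1(0)|\to4d/p$.

Now let $p_k\to1$, and let $\varepsilon_k\to0$ sufficiently fast. All the hypotheses hold with the weaker upper bound, yet $|\nabla\psi_1(0)|/\varepsilon_k\to\infty$.

**Smoothed sources.** Theorem 1.2 of [Z], stated there without proof, is a variant in which the Dirac masses are replaced by smooth approximations. We do not claim it, since it needs a hypothesis on the rate of approximation. For example, take $\gamma=0$ and add $g_k=\sqrt{\varepsilon_k}\,(1-|z|^2)\operatorname{Re}z$ to each component of a radial bubble of scale $\varepsilon_k$. The result solves the system with $h_j=e^{-g_k}$ and sources $\Delta g_k\to0$, but $|\nabla(\log h_j+\psi_j)(0)|=\sqrt{\varepsilon_k}$.
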